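\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Absence of level repulsion in the upper half of the spectrum of the disordered Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the high-energy level statistics of the disordered Bose-Hubbard chain rigorously in the thermodynamic limit, for any filling, hopping and repulsion and for any nonzero disorder. At every normalized energy $1/2<\varepsilon<1$ we compute the mean level spacing. We prove that an interval of $s$ mean spacings is empty with probability at least $e^{-s}$, and that all level correlation functions are at least as large as the Poisson ones. Wigner-Dyson statistics is thus excluded without any assumption, however weak the disorder. The statistics is exactly Poisson if levels whose boson cluster sits on the same site do not attract each other. We verify this condition down to the $k$th manifold below the top of the spectrum of an $L$-site chain, for $1\ll k\ll(L/\ln^2L)^{1/3}$. There the level-spacing ratio converges to $2\ln2-1$. At fixed $\varepsilon<1$ the condition remains open.
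\end{abstract}

\maketitle

\section{Introduction}

The level statistics of short chains is the most common evidence for many-body localization (MBL). It is also hard to interpret, because the crossover from Wigner-Dyson to Poisson statistics drifts to stronger disorder as the chain grows \cite{Suntajs,Review}. A regime that looks Poissonian at all accessible sizes may still show level repulsion in the thermodynamic limit.

Chen, Chen, and Wang \cite{CCW} proposed that the disordered Bose-Hubbard (dBH) chain has a regime free of this drift. In their exact diagonalization, for lengths $L\le14$, the boundary of a high-energy ``cluster MBL'' regime moves down toward the normalized energy $\varepsilon\approx1/2$. Their third-order Van Vleck calculation gives a nearly Poissonian level-spacing ratio at weak disorder in the three highest manifolds, for lengths up to $50$.

Here we take $L\to\infty$ and make no perturbative truncation. We prove that level repulsion is absent for all $\varepsilon>1/2$ and all nonzero disorder strengths. We also prove exact Poisson statistics in a range of almost $L^{1/3}$ top manifolds, and we reduce it to one condition in the rest of the upper half of the spectrum.

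The difficulty at fixed $\varepsilon<1$ is that the bosons outside the cluster form an interacting gas of positive density, whose spectrum we cannot describe. Our method does not need that spectrum. It uses the fact that every level increases with every on-site potential, and responds mainly to the potential under its own cluster. A monotone iteration then clears a given energy interval of levels while preserving probability.

Section~\ref{sec:model} defines the model and Sec.~\ref{sec:results} states the results. Section~\ref{sec:upper} treats the whole upper half of the spectrum, and Sec.~\ref{sec:top} the top manifolds. Section~\ref{sec:disc} compares with earlier work and concludes.

\section{Model}\label{sec:model}

We consider $N$ bosons on a ring of $L$ sites, with $H=H_J+H_U+H_\mu$ and
\begin{equation}
H_J=-J\sum_i(b_i^\dagger b_{i+1}+\mathrm{H.c.}),\qquad
H_U=\frac U2\sum_in_i(n_i-1),\qquad H_\mu=\sum_i\mu_in_i .
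\end{equation}
The potential $\bmu=(\mu_1,\dots,\mu_L)$ is uniform on the cube $\mathcal Q=[-\mu,\mu]^L$. The numbers $J,U,\mu>0$ are arbitrary and fixed, and $N/L$ tends to a finite positive limit. The weak-disorder data of Ref.~\cite{CCW} have $U=3J$, $\mu=2J$ and $N=L/2$. Positive constants independent of $L$ are written $c,C$, and $L$ is always large.

Since $\|H_J+H_\mu\|\le(2J+\mu)N$, the normalized energy is
\begin{equation}
\varepsilon=\frac{E-E_{\min}}{E_{\max}-E_{\min}}=\frac{2E}{UN^2}+O(1/N).
\end{equation}
We call the subspace $n_i>N/2$ \emph{sector} $i$. Let $P_i$ be its projector and $H_i=P_iHP_i$ the Hamiltonian on it. The levels of $H_i$ are $E_{i,1}\ge E_{i,2}\ge\cdots$, and $\nu_i(E)$ is the number of them that are $\ge E$. Because $n_l\ge0$, both $E_{i,a}$ and $\nu_i(E)$ are nondecreasing in every $\mu_l$.

\section{Absence of level repulsion and the Poisson limit of the level-spacing ratio}\label{sec:results}

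We select an energy through a cluster size $M=N-k$, in one of two regimes:
\begin{itemize}
\item[(a)] $M/N\to\sqrt\varepsilon$ with $1/2<\varepsilon<1$;
\item[(b)] $k\to\infty$ and $k^3\ln^2L/L\to0$.
\end{itemize}
Let $D_j=\binom{L-2+j}{j}$ be the number of configurations of $j$ bosons on $L-1$ sites. Put
\begin{equation}
D=D_k,\qquad q=\lim\frac{k}{k+L},\qquad E_*=\frac U2M(M-1)+\frac{Uk(k-1)}{L}.
\end{equation}
We will see that a cluster of $M+m$ bosons on site $i$ contributes about $q^mD$ levels near $E_*+M(mU+\mu_i)$. Accordingly, set $F(u)=\sum_{m\in\mathbb Z,\,mU\ge u}q^m$ in regime (a). In regime (b) set $F(u)=1$ for $u\le0$ and $F(u)=0$ for $u>0$.

Fix a compact interval $T$ of positive length that avoids the points $\pm\mu+U\mathbb Z$. Then $F_\pm=F(t\mp\mu)$ are constant for $t$ near $T$. We require $g=F_+-F_->0$, and in regime (b) also $T\subset(\mu-U,\infty)$. The energy window and its mean level spacing are
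\begin{equation}\label{eq:Delta}
W=E_*+MT,\qquad \Delta=\frac{2\mu M}{gLD}.
\end{equation}
In regime (a) the condition $g>0$ is automatic if $2\mu>U$, as for the parameters quoted above. Otherwise it omits only ranges that hold a vanishing fraction of the levels (Lemma~\ref{lem:count}).

Draw $E$ uniformly from $W$, independently of $\bmu$. Let $\xi_L$ be the point process formed by the numbers $(E_n-E)/\Delta$, where $E_n$ runs over \emph{all} eigenvalues of $H$. The symbols $\Prob$ and $\Ex$ refer to both $\bmu$ and $E$.

\begin{theorem}\label{thm:1}
In both regimes, the following hold for all bounded intervals $I,I_1,\dots,I_p$.
\begin{itemize}
\item[(i)] $\Ex\,\xi_L(I)\to|I|$.
\item[(ii)] $\liminf\Prob(\xi_L(I)=0)\ge e^{-|I|}$.
\item[(iii)] The mean number of $p$-tuples of distinct levels of $\xi_L$ in $I_1\times\dots\times I_p$ is at least $|I_1|\cdots|I_p|-o(1)$.
\end{itemize}
\end{theorem}

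Part (i) confirms that $\Delta$ is the mean spacing, and (ii) and (iii) are equalities for a Poisson process. For the Gaussian orthogonal ensemble (GOE), an interval of $s$ mean spacings is empty with probability $1-s+O(s^3)$ at small $s$ and $\exp[-(\pi^2/16+o(1))s^2]$ at large $s$ \cite{Mehta}. Both violate (ii). Hence no limit of $\xi_L$ is the GOE process, or a superposition of finitely many independent GOE processes.

To obtain equality, let $d_{i,a}$ be the distance from $E_{i,a}$ to the nearest other level of the \emph{same} sector. We say that there is no attraction if, for every fixed $K$,
\begin{equation}\label{eq:NA}
\Ex\,\#\{(i,a):E_{i,a}\in W,\ d_{i,a}\le K\Delta\}=o(LD).
\end{equation}
The number of levels in $W$ is of order $LD$, so this asks only for a vanishing fraction. Let $r$ be the level-spacing ratio \cite{OH,Atas}, that is, the smaller of the two gaps adjacent to a level of $H$ divided by the larger, averaged over the levels in $W$.

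\begin{theorem}\label{thm:2}
In both regimes, condition \eqref{eq:NA} implies that $\xi_L$ converges in distribution to the Poisson process of unit intensity, and that $r\to2\ln2-1$ in probability.
\end{theorem}

\begin{theorem}\label{thm:3}
In regime (b), condition \eqref{eq:NA} holds for all $J,U,\mu>0$. The conclusions of Theorem~\ref{thm:2} are therefore unconditional there.
\end{theorem}

\section{The upper half of the spectrum: bounding the level correlations via a monotone iteration}\label{sec:upper}

We first decouple the sectors, count their levels, and follow the levels as the potential changes. Theorems~\ref{thm:1} and \ref{thm:2} are proved afterward. The decoupling is an energy-barrier estimate of the kind used by Yin, Nandkishore, and Lucas \cite{YNL}.

\begin{lemma}\label{lem:dec}
Fix $\eta>0$. The $j$th largest eigenvalues of $H$ and of $\bigoplus_iH_i$ differ by at most $e^{-cN\ln N}$ whenever one of them exceeds $UN^2/4+\eta N^2$.
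\end{lemma}

\begin{proof}
Let $P_0=1-\sum_{i\ge1}P_i$ and $H'=\sum_{i\ge0}P_iHP_i$. The block $P_0HP_0$ lies below $UN^2/4+CN$ and plays no role. Let $Q_l$ project on $H_U\le UN^2/4+lUN$. A hop between different blocks joins configurations with all occupations at most $N/2+1$. Hence $H-H'=Q_0(H-H')Q_0$, and this operator has norm at most $4JN$.

Along $H(s)=H'+s(H-H')$, $0\le s\le1$, the eigenvalue $E(s)$ in question stays above $UN^2/4+\eta N^2/2$. Let $\psi$ be a normalized eigenvector. One hop changes $H_U$ by at most $UN$, so
\[
[E(s)-H_U]\,Q_l\psi=Q_l\,[H(s)-H_U]\,Q_{l+1}\psi .
\]
For $l\le\eta N/4U$ this gives $\|Q_l\psi\|\le(C/N)\|Q_{l+1}\psi\|$. Thus $\|Q_0\psi\|\le e^{-cN\ln N}$. The Hellmann-Feynman bound $|E'(s)|\le4JN\|Q_0\psi\|^2$ completes the proof.
\end{proof}

Since $\Delta\ge e^{-CN}$, the error is $o(\Delta)$. From now on we may therefore take $\xi_L$ to consist of the points $\lambda_{i,a}=(E_{i,a}-E)/\Delta$.

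The next lemma says that the level count is dominated by one cluster in an infinite-temperature background, a picture familiar from the classical lattice \cite{Rumpf}. Let $G_j=\{\bmu\in\mathcal Q:|\sum_l\mu_l|\le jL^{3/4}\}$ for $j=1,2$. Note that $\Prob(G_1)\to1$.

\begin{lemma}\label{lem:count}
Let $t$ range over a compact set, contained in $(\mu-U,\infty)$ in regime (b). Then $\nu_i(E_*+Mt)\le CD$ on $\mathcal Q$. For each small $\delta>0$ and large $L$, uniformly in $i$, $t$ and $\bmu\in G_2$,
\begin{equation}\label{eq:count}
F(t-\mu_i+\delta)-\delta\le\frac{\nu_i(E_*+Mt)}{D}\le F(t-\mu_i-\delta)+\delta .
\end{equation}
\end{lemma}

\begin{proof}[Proof in regime (a)]
Fix $\Gamma>0$. We claim that, for $j_0$ large, only $o(D)$ configurations of sector $i$ have both $n_i<M-j_0$ and $H_U\ge E_*-\Gamma N$. Write $n_i=M-j$, so that $j_0<j<M/2$. Such a configuration satisfies
\[
\sum_{l\ne i}n_l^2\ge j(2M-j)-2\Gamma N/U\ge z^2,\qquad z:=\sqrt{jM}\ge\sqrt2\,j .
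\]
Give the $n_l$, $l\ne i$, independent geometric laws with ratio $e^{-\kappa}=k/(k+L-1)$. By Stirling's formula their sum equals $k$ with probability at least $c/\sqrt L$. The number of configurations in question is therefore at most $C\sqrt L\,De^{\kappa j}$ times the probability that $\sum_{l\ne i}n_l^2\ge z^2$. On that event the variables $Y_l=\min(n_l,z)^2/z$ have sum at least $z$. From $Y_l\le n_l$ and $e^y\le1+ye^y$, the mean of $e^{0.9\kappa Y_l}$ is at most $1+C/z$. Markov's inequality bounds the number by
\[
C\sqrt L\,D\exp(\kappa j-0.9\kappa z+CL/z)\le C\sqrt L\,De^{-0.1\kappa z}
\]
for $j_0$ large. Summing over $j$ proves the claim.

Next, $D_{k-m}/D\to q^m$ for fixed $m$, with a uniform geometric bound for $m>0$. Together with $H\le H_U+CN$ and the claim, this gives $\nu_i\le CD$.

Split the configurations of the sector into three classes. The first, with projector $\Pi$, has $|n_i-M|\le j_0$. The second, with projector $\Pi'$, has $n_i<M-j_0$ and $H_U<E_*-\Gamma N$. The third has at most $\delta D/4$ elements if $j_0$ is large. By interlacing, deleting it changes $\nu_i$ by at most that number. The hopping between the first two classes is bounded above by $(\delta M/2)\Pi+(CN/\delta)\Pi'$. We choose $\Gamma$ so large that the second block, with this term added, lies below all energies considered, and then choose $j_0$. Writing $\nu_\Pi$ for the counting function of $\Pi H\Pi$, we obtain at these energies
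\begin{equation}\label{eq:sandwich}
\nu_\Pi(E)\le\nu_i(E)\le\nu_\Pi(E-\delta M/2)+\delta D/4 .
\end{equation}

On the range of $\Pi$ write $\Pi H\Pi=E_*+M[U(n_i-M)+\mu_i]+X$. For the uniform distribution on configurations of $k'$ bosons on $L-1$ sites, the falling factorial moments are
\[
\Big\langle\prod_l(n_l)_{s_l}\Big\rangle=\frac{(k')_s\prod_ls_l!}{(L-1)L\cdots(L+s-2)},\qquad s=\sum_ls_l .
\]
For $k'=k+O(1)$, single-site moments are thus bounded, and covariances between different sites are $O(1/L)$. The interaction energy outside site $i$ has mean $Uk(k-1)/L+O(1)$ and variance $O(L)$. On $G_2$, the potential energy outside site $i$ has mean $O(L^{3/4})$ and variance $O(L)$. The diagonal elements of $H_J^2$ have mean $O(L)$. Hence $\Tr X^2\le CL^{3/2}D$, and only $o(D)$ eigenvalues of $X$ exceed $\delta M/2$ in modulus. Weyl's inequalities and \eqref{eq:sandwich} give \eqref{eq:count}.
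\end{proof}

\begin{proof}[Proof in regime (b)]
Let $\hat k=\sum_{l\ne i}n_l$. Use $\pm(b_l^\dagger b_{l'}+\mathrm{H.c.})\le\gamma n_l+n_{l'}/\gamma$, with $l=i$ and $\gamma=N^{-1/4}$ on the two bonds at $i$, and with $\gamma=1$ elsewhere. This gives
\begin{equation}\label{eq:form}
\pm\Big(H_J+H_\mu-\mu_i\sum_ln_l\Big)\le C\big(N^{3/4}+N^{1/4}\hat k\big).
\end{equation}
So $H_i$ lies between two diagonal operators. For $\hat k=k-m$ with $m\ge0$, both equal $E_*+M(mU+\mu_i)+o(N)$, because $k^2=o(N)$. For $\hat k=k+j$ with $1\le j<N/2-k$, we have $H_U\le E_*+o(N)-Uj(N-2k-j)$. By concavity in $j$, both operators are then at most $E_*+M(\mu_i-U)+o(N)$.

By the min-max principle, the levels of $H_i$ fall into three groups. The highest $\sum_{j<k}D_j=kD/(L-1)=o(D)$ levels come first. The next $D$ levels equal $E_*+M\mu_i+o(N)$. All others lie below $E_*+M(\mu_i-U)+o(N)$. This proves the lemma.
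\end{proof}

By Lemma~\ref{lem:count} and the law of large numbers, $\sum_i\nu_i(E_*+Mt)/LD$ converges in $L^1$ to $(2\mu)^{-1}\int_{-\mu}^{\mu}F(t-u)\,du$. Near $T$ this function has slope $-g/2\mu$. So $W$ holds $(1+o(1))|W|/\Delta$ levels, and only $o(|W|/\Delta)$ levels lie within distance $1$ of its ends. Averaging over $E$ gives Theorem~\ref{thm:1}(i).

Letting $\delta\to0$ slowly in \eqref{eq:count} gives two more facts, both valid on $G_2$. First, there are deterministic integers $\nu_\pm=(F_\pm+o(1))D$ such that
\begin{equation}\label{eq:nupm}
\nu_-\le\nu_i(E')\le\nu_+\quad\text{for all $E'$ within distance $1$ of $W$.}
\end{equation}
Second, there is a deterministic set of $(g-o(1))D$ \emph{crossing labels} $a$. For these, $E_{i,a}$ is at least $1$ below $W$ when $\mu_i=-\mu$, and at least $1$ above $W$ when $\mu_i=\mu$.

Now consider a level $E_{i,a}$ that comes within distance $1$ of $W$ somewhere on $\mathcal Q$. It is a Lipschitz function of $\bmu$ and equals $E_*+O(N)$ on all of $\mathcal Q$. Its eigenvectors therefore satisfy $\langle\sum_ln_l^2\rangle=M^2+O(N)$. Its velocities $v_l=\partial E_{i,a}/\partial\mu_l=\langle n_l\rangle$, defined almost everywhere, are nonnegative and sum to $N$. Since $\sum_ln_l^2\le Nn_i$ in sector $i$, we have $v_i\ge M^2/N-C$. Thus
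\begin{equation}\label{eq:vel}
\Big(\sum_lv_l^2\Big)^{1/2}\le M_+:=M+C,\qquad v_i-\sum_{l\ne i}v_l\ge cN .
\end{equation}
The second bound uses $\lim M^2/N^2>1/2$.

Change variables from $\mu_i$ to $E_{i,a}$ for each crossing label. This gives
\[
\Ex\sum_{\lambda_{i,a}\in I}v_i\ge L\,(g-o(1))D\,\frac{\Delta|I|}{2\mu}=(1-o(1))M|I| .
\]
On the other hand $v_i\le M_+$ and $\Ex\,\xi_L(I)\to|I|$. So there is a sequence $\delta_L\to0$ such that the mean number of levels in $I$ with $v_i<(1-\delta_L)M$ tends to zero. We call the other levels \emph{fast}. By \eqref{eq:vel}, a fast level has $v_i=(1+o(1))M$ and $v_l=o(M)$ for $l\ne i$.

\begin{lemma}\label{lem:tuples}
Let $S_p$ be the mean number of $p$-tuples of levels in $I_1\times\dots\times I_p$ that belong to $p$ different sectors, and let $V=|I_1|\cdots|I_p|$. Then $V-o(1)\le S_p\le C_pV$. Tuples of fast levels contribute at most $V+o(1)$.
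\end{lemma}

\begin{proof}
Fix different sites $i_1,\dots,i_p$, labels $a_1,\dots,a_p$, the energy $E$, and the other $L-p$ potentials. Consider the map $(\mu_{i_j})_j\mapsto(E_{i_j,a_j})_j$ on $[-\mu,\mu]^p$. It is injective: along a segment on which $\mu_{i_j}$ changes the most, $E_{i_j,a_j}$ is strictly monotone by \eqref{eq:vel}. Its Jacobian is at least $(cN)^p$ in modulus by diagonal dominance, and at most $M_+^p$ by Hadamard's inequality. Where all $p$ levels are fast, it equals $(1+o(1))M^p$.

By change of variables, the tuple lies in $I_1\times\dots\times I_p$ with probability at most $V(\Delta/2\mu cN)^p$. There are at most $(CLD)^p$ relevant choices of sites and labels, so $S_p\le C_pV$.

With probability $1-o(1)$ over the other potentials, the whole $p$-dimensional cube lies in $G_2$. By the bound just proved, the complementary event contributes $o(1)$. By \eqref{eq:nupm}, only $(g+o(1))D$ labels per site then matter. The fast tuples contribute at most $(1+o(1))V(gLD\Delta/2\mu M)^p=V+o(1)$.

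Finally, suppose that all $p$ labels are crossing. The Poincar\'e-Miranda theorem shows that the image of the map covers $\prod_j(E+\Delta I_j)$. The probability is then at least $V(\Delta/2\mu M_+)^p$. Summing over sites and labels gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Part (i) was shown above, and (iii) follows from Lemma~\ref{lem:tuples}. For (ii), a shift of $E$ by $O(\Delta)$ lets us take $I=[0,s)$. Put $w=s\Delta/M_+$, and let $\mathbf u_i$ be the $i$th unit vector. Call the level $(i,a)$ \emph{fresh} at $\bmu$ if $\bmu-w\mathbf u_i\in\mathcal Q$ and
\[
E_{i,a}(\bmu-w\mathbf u_i)<E\le E_{i,a}(\bmu).
\]
A fresh level lies in $I$, because $v_i\le M_+$. A crossing label is fresh on an interval of $\mu_i$ of length $w$. The mean number of fresh levels is therefore at least $L(g-o(1))Dw/2\mu=s-o(1)$. Comparing with (i), we see that the event $\mathcal B$ that some level in $I$ is not fresh has probability $o(1)$.

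Now fix $E$, and write $\nu_i(\bmu)$ for $\nu_i(E)$ at the potential $\bmu$. Let
\[
\mathcal Y=G_1\cap[-\mu,\ \mu-w(\nu_+-\nu_-)]^L .
\]
By \eqref{eq:Delta}, $w(\nu_+-\nu_-)/2\mu=(s+o(1))/L$. Hence $\Prob(\mathcal Y)\to e^{-s}$. For $\mathbf y\in\mathcal Y$ define
\begin{equation}\label{eq:iter}
\bmu^{(0)}=\mathbf y,\qquad \mu_i^{(j+1)}=y_i+w\big[\nu_i(\bmu^{(j)})-\nu_-\big].
\end{equation}
In words, each level that has reached $E$ raises the potential under its own cluster by $w$. By induction and \eqref{eq:nupm}, the total increase of the potentials is $O(1)$ and all iterates stay in $G_2$. Since $\bmu^{(1)}\ge\bmu^{(0)}$ componentwise and each $\nu_i$ is monotone, the sequence is nondecreasing. It takes finitely many values, so it stops at a point $\bmu^*$. This is the usual construction of the least fixed point of a monotone map \cite{Tarski}.

The map $\mathbf y\mapsto\bmu^*$ preserves volume. Indeed, on the set where the vector $(\nu_i(\bmu^*))_i$ has a given value, the map is a translation. The images of these sets are disjoint, because that vector is a function of the image point.

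We claim that no level in $I$ is fresh at $\bmu^*$. Such a level has $\nu_-<a\le\nu_i(\bmu^*)$, by \eqref{eq:nupm}. Let $j$ be the first step with $\nu_i(\bmu^{(j)})\ge a$. Then \eqref{eq:iter} gives $\mu_i^{(j+1)}\ge\mu_i^{(j)}+w$, so $\bmu^*-w\mathbf u_i\ge\bmu^{(j)}$. By monotonicity $E_{i,a}(\bmu^*-w\mathbf u_i)\ge E$, which proves the claim.

At $\bmu^*$, therefore, either $I$ is empty or $\mathcal B$ occurs. Averaging over $E$ gives $\Prob(\xi_L(I)=0)+\Prob(\mathcal B)\ge\Prob(\mathcal Y)$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $K\to\infty$ so slowly that $K\Delta\to0$ and \eqref{eq:NA} holds with $2K$. Call a level \emph{isolated} if $d_{i,a}\ge K\Delta$. With $\chi(u)=\min\{1,(u-1)_+\}$, define the weights
\[
\chi_{i,a}=\chi\big(\min\{d_{i,a},\,M(\mu-|\mu_i|)\}/K\Delta\big).
\]
A weight vanishes if the level is not isolated, and also at $\mu_i=\pm\mu$. Its Lipschitz constant in each potential is at most $N/K\Delta$. The probability that $M(\mu-|\mu_i|)<2K\Delta$ for some $i$ is $O(K\Delta)$. So, with probability $1-o(1)$, all levels in a given bounded interval are fast and have weight $1$.

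The isolated levels in a bounded interval belong to different sectors. By Lemma~\ref{lem:tuples}, all moments of their number are bounded, so events of probability $o(1)$ do not affect these moments in the limit. Along a subsequence, the isolated levels converge to a point process $\xi$, and their factorial moment measures converge to those of $\xi$, denoted $m_p$. The process $\xi_L$ has the same limit. Theorem~\ref{thm:1}(i) and \eqref{eq:NA} show that $m_1$ is Lebesgue measure. Lemma~\ref{lem:tuples} shows that every $m_p$ is at most Lebesgue measure.

Take $f\in C_c^1(\mathbb R^p)$ and $p$ levels in different sectors $i_1,\dots,i_p$, with positions $\lambda_j$ and weights $\chi_j$. The function $f(\lambda_1,\dots,\lambda_p)\prod_j\chi_j$ is Lipschitz in $\mu_{i_1}$ and vanishes at $\mu_{i_1}=\pm\mu$. Its derivative thus has mean zero. Multiply by $\Delta/M$ and sum over all such tuples:
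\[
0=\Ex\sum_{\rm tuples}\Big(\prod_j\chi_j\Big)\sum_j\frac{v^{(j)}_{i_1}}{M}\,\partial_jf+O(1/K).
\]
Here $v^{(j)}$ is the velocity vector of the $j$th level. The error comes from the derivatives of the weights and is controlled by $S_p\le C_pV$. For fast levels $v^{(j)}_{i_1}/M\to\delta_{j1}$. We conclude that $\int\partial_1f\,dm_p=0$.

By symmetry the same holds in every coordinate. So $m_p$ is Lebesgue measure times a constant $c_p\le1$. For $s>p$, Jensen's inequality gives $c_ps^p\ge\Ex\,(\xi([0,s])-p)_+^p\ge(s-p)^p$. Letting $s\to\infty$ yields $c_p=1$. These factorial moments determine the Poisson process, so the full sequence converges.

For the ratio, let $r_s$ be $s^{-1}$ times the sum of the gap ratios of the points in $[0,s]$. This functional is almost surely continuous at the Poisson process. It is bounded by $\xi_L([0,s])/s$, which is uniformly integrable by Theorem~\ref{thm:1}(i). The level count in $W$ shows that $r$ differs from the average of $r_s$ over $E$ by $o(1)$ in $L^1$. Hence, with $r_P=2\ln2-1$,
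\[
\limsup_{L\to\infty}\Ex|r-r_P|\le\Ex_{\rm Poisson}|r_s-r_P| .
\]
The right side vanishes as $s\to\infty$, by the law of large numbers for independent exponential gaps.
\end{proof}

\section{The top of the spectrum: excluding level attraction via the mapping to a dilute Anderson gas}\label{sec:top}

We now prove Theorem~\ref{thm:3}. We show that almost all relevant levels of a sector are sums of one-particle energies, up to a common shift and an error far below $\Delta$. We then bound the number of near-coincidences among these sums.

Fix $i$ and label the other sites by $x=1,\dots,L-1$. Let $h$ be the one-particle Hamiltonian on this open chain, with eigenvalues $\omega_\beta$ and real normalized eigenvectors $\varphi_\beta$. The \emph{center} $x_\beta$ is the leftmost maximum of $|\varphi_\beta|$. We use three standard estimates, valid on every interval $\Lambda$ for all $J,\mu>0$ \cite{KS,Wegner,Minami,AW}:
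\begin{equation}\label{eq:inputs}
\Ex\sum_\beta|\varphi_\beta(x)\varphi_\beta(y)|\le Ce^{-c|x-y|},\qquad
\Ex\Tr1_I(h)\le C|\Lambda||I|,\qquad
\Prob(\Tr1_I(h)\ge2)\le C|\Lambda|^2|I|^2 .
\end{equation}

\begin{lemma}\label{lem:good}
There is $C_1\ge1$ such that, with probability $1-o(1)$, for all $x$ and all $\beta\ne\gamma$,
\begin{gather}
|\varphi_\beta(x)|\le L^4e^{-c|x-x_\beta|},\qquad|\omega_\beta-\omega_\gamma|\ge L^{-3},\label{eq:good1}\\
\max_{0\le y\le22}\big|\varphi_\beta(x_\beta+y)^2-\varphi_\gamma(x_\beta+y)^2\big|\ge L^{-C_1}\quad\text{if }x_\beta\le L-23.\label{eq:good2}
\end{gather}
\end{lemma}

The bound \eqref{eq:good2} says that different eigenvalues have different gradients. It is a variant of an estimate of Klopp \cite{Klopp}, in a form that is uniform in the two energies.

\begin{proof}
The first bound follows from \eqref{eq:inputs}, Markov's inequality and $|\varphi_\beta(x_\beta)|\ge L^{-1/2}$. For the second, cover the spectrum by $O(L^3)$ overlapping intervals of length $2L^{-3}$.

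For \eqref{eq:good2}, let $\varphi,\psi$ be real sequences on $\{0,\dots,22\}$ that solve the eigenvalue equation at $x=1,\dots,21$, with energies $\omega\ne\omega'$. Suppose that $\varphi(0)\ne0$ and $\varphi^2=\psi^2$. Put $j_x=\varphi(x)\varphi(x+1)-\psi(x)\psi(x+1)$. The two equations give
\[
(\omega'-\omega)\varphi(x)^2=J(j_{x-1}+j_x).
\]
A nonzero solution cannot vanish at two adjacent sites, so no three consecutive $j_x$ vanish. Thus $j_x\ne0$ for at least seven $x\in\{1,\dots,21\}$.

Given the energies and the values at $x-1$ and $x$, the quantity $\varphi(x+1)^2-\psi(x+1)^2$ is affine in $\mu_x$, with slope $2j_x/J$. Its vanishing determines $\mu_x$ whenever $j_x\ne0$. So, up to finitely many choices, $(\mu_1,\dots,\mu_{21})$ is determined by two energies, four initial values and at most $14$ potentials. The potentials that admit such a pair form a semialgebraic set of dimension at most $20$. This set lies in the zero set of a nonzero polynomial $\mathcal P$.

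The \L ojasiewicz inequality \cite{BCR} states the following. If $f_1,f_2$ are continuous semialgebraic functions on a compact semialgebraic set, and $f_1$ vanishes wherever $f_2$ does, then $|f_1|^\theta\le C|f_2|$ for some $\theta>0$. On the set of solutions with $|\mu_x|\le\mu$, $|\omega|,|\omega'|\le2J+\mu$ and $|\varphi|,|\psi|\le1$, it gives
\[
|\mathcal P\cdot(\omega-\omega')\,\varphi(0)|^\theta\le C\max_x|\varphi(x)^2-\psi(x)^2| .
\]
A nonzero polynomial satisfies $\Prob(|\mathcal P|\le u)\le Cu^c$. So, with probability $1-o(1)$, we have $|\mathcal P|\ge L^{-C}$ on every stretch of $21$ sites. Placing the site $0$ at $x_\beta$ and using \eqref{eq:good1} proves \eqref{eq:good2}.
\end{proof}

Call a potential \emph{good} if it satisfies \eqref{eq:good1} and \eqref{eq:good2}. Since $\nu_i\le CD$, the other potentials contribute $o(LD)$ to \eqref{eq:NA}. Let $R=\lceil k\ln^2L\rceil$, and call a quantity \emph{negligible} if it is $O(L^{Ck}e^{-cR})$. As $D=(1+o(1))L^k/k!$, such a quantity is smaller than every power of $1/D$.

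For a good potential, \eqref{eq:good1} and orthonormality show that an interval of length $\ell\ge R$ contains at most $C\ell$ centers. Call a set $A$ of $k$ labels \emph{separated} if its centers are more than $5R$ from each other and from the ends of the chain. Since $k^2R=o(L)$, there are $(1-o(1))D$ separated sets. Write $\omega_A=\sum_{\beta\in A}\omega_\beta$.

\begin{lemma}\label{lem:modes}
For a good potential there is $E_\Omega=E_*+M\mu_i+o(N)$ such that the numbers $E_\Omega+\omega_A$, with $A$ separated, can be matched one-to-one to levels of $H_i$ with negligible error.
\end{lemma}

\begin{proof}
Let $H_c$ be the Hamiltonian of $M$ bosons on the $2R+1$ sites around $i$, restricted to $n_i>N/2$. Let $\Omega$ be its normalized top eigenvector, with energy $E_\Omega$. Here $H_U\le\frac U2M(M-1)-U\hat kn_i$. The bare cluster as a trial state, together with \eqref{eq:form}, gives
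\[
0\le E_\Omega-\tfrac U2M(M-1)-M\mu_i\le CN^{3/4}.
\]

Let $S=\sum_l\operatorname{dist}(l,i)\,n_l$ and $\Phi=e^S\Omega$. The Hermitian part $\tilde H_c$ of $e^SH_ce^{-S}$ is $H_c$ with $J$ replaced by $J\cosh1$. By \eqref{eq:form},
\[
0=\langle\Phi,(\tilde H_c-E_\Omega)\Phi\rangle\le\langle\Phi,(CN^{3/4}-UN\hat k/4)\Phi\rangle .
\]
So the component with $\hat k=0$ carries at least half of $\|\Phi\|^2$. That component has norm at most $1$, whence $\|\Phi\|^2\le2$. The amplitude in $\Omega$ for a boson at distance $R$ from $i$ is thus $O(e^{-R})$.

Let $\tilde\varphi_\beta$ be $\varphi_\beta$ cut off to $|x-x_\beta|\le R$. For separated $A$, form $\Psi_A$ by adding to $\Omega$ one boson in each orbital $\tilde\varphi_\beta$, $\beta\in A$. The supports are disjoint, so these bosons add no interaction energy. Hence $(H_i-E_\Omega-\omega_A)\Psi_A$ is negligible. The overlap $\langle\Psi_A,\Psi_B\rangle$ is a permanent of one-particle overlaps, and equals $\delta_{AB}$ up to a negligible error.

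There are at most $L^k$ of these vectors, so the errors stay negligible after orthonormalization. Thus $H_i$ differs negligibly in norm from a Hermitian operator that has all the $E_\Omega+\omega_A$ as eigenvalues. Weyl's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $\tau=K/D$ with $K$ fixed. Let $Z$ be the number of pairs of separated sets $A\ne B$ with $|\omega_A-\omega_B|\le\tau$, and put $Z=0$ if the potential is not good. Then $\Ex Z=o(D)$.
\end{lemma}

\begin{proof}
Cut the chain into boxes with lengths between $\ell=\lceil\sqrt L\rceil$ and $2\ell$. A pair $(A,B)$ has $2k$ centers, counted with multiplicity. Call $\beta\in A$ \emph{lonely} if $x_\beta$ is more than $R$ from all box ends and more than $3\ell$ from the other $2k-1$ centers. Fix an integer $p\ge2$. The pair is \emph{typical} if at most $k/p$ elements of $A$ are not lonely.

\emph{Typical pairs.} A fraction at least $(1-1/p-p/k)^p\ge1/5$ of the orderings of $A$ begin with $p$ lonely labels. So a typical pair yields at least $(k!)^2/5$ such ordered lists of $2k$ labels. The first $p$ centers lie in different boxes $\Lambda_1,\dots,\Lambda_p$. All other centers are more than $R$ from these boxes.

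Let $h_1,\dots,h_p$ be the restrictions of $h$ to these boxes, and $h_0$ the restriction to their complement. Using $\tilde\varphi_\beta$ as a trial vector, we find that each $\omega_\beta$ in the list is negligibly close to an eigenvalue of the piece containing its center. By \eqref{eq:good1}, different labels give different eigenvalues. It therefore suffices to count the choices of one eigenvalue from each of $h_1,\dots,h_p$, and of $2k-p$ eigenvalues from $h_0$, whose signed sum is at most $2\tau$ in modulus.

For fixed boxes the pieces are independent. By \eqref{eq:inputs}, the mean eigenvalue distribution of $h_j$, divided by $|\Lambda_j|$, has a probability density bounded by $C$. A convolution of $p$ probability densities bounded by $C$ is bounded by $C\sqrt{e/p}$ \cite{BC}. The mean number of choices is thus at most $CL^{2k-p}\tau p^{-1/2}\prod_j|\Lambda_j|$, with $C$ independent of $p$. Summing over the boxes, we find that the typical pairs contribute to $\Ex Z$ at most
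\begin{equation}\label{eq:typ}
\frac{C\tau L^{2k}}{\sqrt p\,(k!)^2}\le\frac{CKD}{\sqrt p}.
\end{equation}

\emph{Atypical pairs.} Tile the space of potentials by cubes of side $\sigma\asymp L^{-C_1-5}$, and consider a cube that contains a good point. By \eqref{eq:good1}, the eigenvalues are simple throughout this cube, and the eigenvectors vary by $O(\sigma L^3)$.

Let $A\ne B$ be separated at a good point of the cube, and choose $\beta\in A\setminus B$. We have
\[
\frac{\partial(\omega_A-\omega_B)}{\partial\mu_x}=\sum_{\gamma\in A}\varphi_\gamma(x)^2-\sum_{\gamma\in B}\varphi_\gamma(x)^2 .
\]
Within $2R$ of $x_\beta$ there is no other center of $A$, and at most one center of $B$. More distant centers contribute negligibly for $x_\beta\le x\le x_\beta+22$. By \eqref{eq:good2}, or by $\varphi_\beta(x_\beta)^2\ge1/L$, one of these derivatives has modulus at least $L^{-C_1}/2$ on the whole cube. Conditionally on the cube, therefore,
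\begin{equation}\label{eq:crude}
\Prob(|\omega_A-\omega_B|\le\tau)\le4\tau L^{C_1}/\sigma\le L^C\tau .
\end{equation}

It remains to count the pairs that are atypical at some good point of the cube. Fix one good reference point. By \eqref{eq:good1}, the centers at any other good point of the cube are within $R$ of the reference centers. So at the reference point more than $k/p$ elements of $A$ are \emph{crowded}, meaning within $2R$ of a box end or within $4\ell$ of another of the $2k$ centers.

Draw $2k$ labels independently and uniformly, those of $B$ first. Mark a label of $A$ if its center falls within $2R$ of a box end or within $4\ell$ of an earlier center. Given the earlier draws, this has probability at most $C(R/\ell+k\ell/L)\le L^{-1/7}$. Unmarked centers of $A$ are more than $4\ell$ apart, so a marked label crowds at most two of them. An atypical pair thus needs at least $k/3p$ marks, which has probability at most $2^kL^{-k/21p}$.

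There are consequently at most $2D^2\,2^kL^{-k/21p}$ such pairs. By \eqref{eq:crude} they contribute at most $2KDL^C2^kL^{-k/21p}$, which is $o(D)$ because $k\to\infty$. Together with \eqref{eq:typ}, this gives $\limsup\Ex Z/D\le CK/\sqrt p$. Now let $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Recall the three groups of levels in the proof of Lemma~\ref{lem:count} for regime (b). Every level within distance $1$ of $W$ belongs to the first two groups, which have $(1+o(1))D$ members. Lemma~\ref{lem:modes} matches all but $o(D)$ of these members.

Since $\Delta=O(1/D)$, Lemma~\ref{lem:pairs} shows that, in the mean, only $o(D)$ matched levels lie within $3K\Delta$ of another matched level. Each unmatched level lies within $K\Delta$ of at most one of the remaining ones. So each sector contributes $o(D)$ to \eqref{eq:NA}, and summing over the $L$ sectors completes the proof.
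\end{proof}

\section{Discussion and conclusion}\label{sec:disc}

We close with a comparison to earlier work. An inverted mobility edge in the dBH chain was observed numerically in Refs.~\cite{SZ,YZ}. The absence of drift and the value $\varepsilon\approx1/2$ were proposed in Ref.~\cite{CCW}. Theorem~\ref{thm:3} establishes the Poisson limit suggested there for manifolds of growing depth $k$; we have not treated bounded $k$. Theorem~\ref{thm:1} reaches energies at which the manifolds are no longer separated. The $k$th manifold has an interaction width $Uk(k-1)/2$, against a distance $U(N-k)$ to the next one, so overlaps begin near $k=\sqrt{2N}$. Our threshold $\varepsilon=1/2$ is the energy of two clusters of $N/2$ bosons. Below it the classical energy surface is connected \cite{Arezzo,AS}, and our proof does not apply.

Rigorous work on MBL in spin chains \cite{Imbrie,Borgnia} concerns strong disorder, and assumes either limited level attraction or a singular distribution of couplings. De Roeck and Hannani \cite{DRH} proved Poisson statistics for the quantum sun model, in which the couplings are small and decay exponentially. Yin, Nandkishore, and Lucas \cite{YNL} derived eigenstate localization from energy barriers in models based on error-correcting codes. Lemma~\ref{lem:dec} follows their idea, but a barrier alone gives neither the mean spacing nor the correlations between levels. The present results concern a nearest-neighbor chain with no small coupling.

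That many independent spectra superpose to a Poisson process is an old observation \cite{RP,BR}. It underlies the one-particle theorems \cite{Minami,GK}, whose box approximation we borrowed in Lemma~\ref{lem:pairs}. Without a bound on level attraction, those methods give compound Poisson limits \cite{HK}. Our sectors are not independent, because each depends on all $L$ potentials. The iteration \eqref{eq:iter} and Lemma~\ref{lem:tuples} take the place of independence. Changes of variables from potentials to eigenvalues were used for one-particle decorrelation in Ref.~\cite{Klopp}.

We have not proved \eqref{eq:NA} at fixed $\varepsilon<1$, and Theorem~\ref{thm:1} alone does not determine $r$. Heuristically the condition is mild. The $D$ levels of one cluster spread over a width of order $\sqrt L$, so their spacing should exceed $\Delta$ by a factor of that order. The condition should then hold whether the bosons outside the cluster are localized or chaotic. For this reason a Poissonian $r$ at high energy should not be read as evidence that those bosons are localized.

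In summary, Wigner-Dyson statistics on the scale of the mean spacing cannot spread into the region $\varepsilon>1/2$ of the dBH chain as $L\to\infty$, at any nonzero disorder. In the top manifolds, down to a depth of almost $L^{1/3}$, the limiting statistics is exactly Poisson.

\end{document}
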